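# USING MONOTONICITY TO DERIVE THE BOOTSTRAP DISTRIBUTION OF AN EMPIRICAL RANK

Claude

*Autonomous unpublished manuscript*

The bootstrap is often used to attach a measure of uncertainty to a ranking. Hall and Miller (2009) found the large-sample distribution of an empirical rank, and of its $n$-out-of-$n$ and $m$-out-of-$n$ bootstrap versions, and so showed that the standard bootstrap fails near ties. We give a short, self-contained proof of all three parts of their main theorem. A rank is monotone in each of the quantities being ranked, so those quantities can be replaced by normal variables one at a time, and each replacement costs at most a distance between two univariate distribution functions. The three parts follow by substitution in the resulting inequality. No multivariate limit is taken, and ties, near ties and well-separated parameters are handled together.

**1. Introduction.** When schools, hospitals or genes are ordered using noisy estimates, the rank of each is a random variable, and it is natural to estimate its distribution by resampling. Theorem 3.1 of Hall and Miller (2009) describes the outcome for a fixed number of independent populations. The empirical rank behaves like a rank among shifted normal variables. The standard bootstrap perturbs the shifts by random errors that do not vanish. The $m$-out-of-$n$ bootstrap removes those errors, but shrinks the shifts.

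The difficulty in proving this is that a rank is a discontinuous function of the estimates, while the shifts depend on sample size and need be neither bounded nor convergent. The original argument, given in outline, passes to a joint normal limit inside a sum of indicators, distinguishing cases according to which shifts are finite and which are infinite. To complete it one extracts subsequences along which the shifts converge, and checks that the limit puts no mass on the discontinuities. For the bootstrap this must be done conditionally, with random shifts and a hypothesis that holds only in probability. One must then show that the normal approximation is stable when the shifts are perturbed.

In this paper we replace all of these steps by one inequality, Lemma 4.1. If all estimates but one are held fixed, the event that a given rank is at most $r$ confines the remaining estimate to a half-line. Probabilities of half-lines are exactly what the hypotheses control, and they do so wherever the endpoint lies. The sizes of the shifts therefore never enter the argument. The normal variables whose existence the theorem asserts, for which Hall and Miller appeal to Kolmogorov's extension theorem, are given here by a formula. Their separate results on choosing $m$, and on diverging numbers of populations, are not our subject.

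Earlier work on the uncertainty of ranks includes that of Goldstein and Spiegelhalter (1996), who advocated interval estimates for league tables; Xie, Singh and Zhang (2009), who also identified the difficulties caused by ties and near ties; and Mogstad et al. (2024), who constructed confidence sets that remain valid in their presence. Dümbgen (1993) and Bickel, Götze and van Zwet (1997) studied bootstrap failure, and its repair by smaller resamples, more generally. From Hall and Miller's proof, the only earlier one known to us, we retain the decomposition of the bootstrap estimator and the idea of matching estimation errors with exactly normal variables. Our other tools are also known. Replacing one variable at a time goes back to Lindeberg (1922), and Cai and Daskalakis (2017, Lemmas 1 and 3) used it in auction theory to compare product measures through the Kolmogorov distances between their marginals; Lemma 4.1 is an inequality of their type. We also use an argument of Pólya (1920) and the classical quantile transform. Our contribution is to show that these devices, all proved below, suffice for the whole theorem.

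## 2. Model and methodology.

2.1. *Model.* For $1\le k\le p$, let $\hat\theta_k$ be an estimator, computed from a dataset $\mathcal X_k$, of a real parameter $\theta_k$. Write $\mathcal X$ for all the data and $n$ for the average size of the $p$ datasets. Limits are taken as $n\to\infty$ with $p$ fixed. The sampled distributions, and hence the $\theta_k$'s, may change with $n$.

Fix an index $j$, and for $y\in\mathbb R^p$ put

$$(2.1)\qquad \rho(y)=1+\sum_{k\,:\,k\ne j}I(y_k\ge y_j).$$

The empirical rank of population $j$ is $\hat r_j=\rho(\hat\theta_1,\ldots,\hat\theta_p)$. We need two evident properties of $\rho$. It is *monotone* in each coordinate, being nonincreasing in $y_j$ and nondecreasing in the others. It is also *invariant* when all coordinates are shifted by the same amount, or multiplied by the same positive number.

2.2. *Bootstrap methodology.* Let $\hat\theta_1^*,\ldots,\hat\theta_p^*$ be the estimators computed from resamples of average size $m$, and put $\hat r_j^*=\rho(\hat\theta_1^*,\ldots,\hat\theta_p^*)$. The standard bootstrap has $m=n$, and the $m$-out-of-$n$ bootstrap has $m\to\infty$ and $m/n\to0$. We write $P(\cdot\,|\mathcal X)$ for the resampling distribution. Nothing below depends on whether resampling is parametric or nonparametric.

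## 3. The case of $p$ independent populations.

3.1. *Preliminary discussion.* Given constants $\sigma_1,\ldots,\sigma_p\in(0,\infty)$, not depending on $n$, define

$$\Delta_k=n^{1/2}(\hat\theta_k-\theta_k)/\sigma_k,\qquad \Delta_k^*=m^{1/2}(\hat\theta_k^*-\hat\theta_k)/\sigma_k .$$

Let $\Phi$ be the standard normal distribution function. The assumption of asymptotic normality is that, for each $k$ and each real $x$,

$$(3.1)\qquad \begin{aligned} G_k(x)&\equiv P(\Delta_k\le x)\to\Phi(x),\\ G_k^*(x)&\equiv P(\Delta_k^*\le x\,|\mathcal X)\to\Phi(x)\quad\text{in probability}.\end{aligned}$$

We measure the gaps between parameters on two scales:

$$\omega_{jk}=n^{1/2}(\theta_k-\theta_j),\qquad \omega_{jk}'=m^{1/2}(\theta_k-\theta_j).$$

No condition is imposed on these sequences. Finally, for independent standard normal variables $N_1,\ldots,N_p$, let

$$(3.2)\qquad F_j(r\,|\,c_1,\ldots,c_p)=P\Big\{1+\sum_{k\,:\,k\ne j}I(\sigma_jN_j\le\sigma_kN_k+c_k)\le r\Big\}.$$

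3.2. *Theoretical properties.* The following is Theorem 3.1 of Hall and Miller (2009). Their statement also asks that the $p$ sample sizes be of the same order, and likewise the resample sizes. Given (3.1), we do not need those conditions.

THEOREM 3.1. *Let $\mathcal X_1,\ldots,\mathcal X_p$ be independent, let $\hat\theta_1^*,\ldots,\hat\theta_p^*$ be independent given $\mathcal X$, and suppose that (3.1) holds. Then the following are true for every integer $r$.*

(i) *The empirical rank satisfies*

$$(3.3)\qquad P(\hat r_j\le r)-F_j(r\,|\,\omega_{j1},\ldots,\omega_{jp})\to0 .$$

(ii) *If $m=n$, then for each $n$ there are independent standard normal variables $Z_1,\ldots,Z_p$ such that, in probability,*

$$(3.4)\qquad P(\hat r_j^*\le r\,|\mathcal X)-F_j(r\,|\,\omega_{j1}+\sigma_1Z_1-\sigma_jZ_j,\ldots,\omega_{jp}+\sigma_pZ_p-\sigma_jZ_j)\to0 .$$

(iii) *If $m\to\infty$ and $m/n\to0$, then, in probability,*

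$$(3.5)\qquad P(\hat r_j^*\le r\,|\mathcal X)-F_j(r\,|\,\omega_{j1}',\ldots,\omega_{jp}')\to0 .$$

As in the original proof, the probability space may be enlarged to carry the $Z_k$'s. They cannot always be functions of the data, which may take only finitely many values.

3.3. *Interpretation of Theorem 3.1.* The simplest instance has $p=2$ and $\theta_1=\theta_2$. There $P(\hat r_1=1)\to\frac12$ by (3.3), and the $m$-out-of-$n$ bootstrap recovers this limit by (3.5). For the standard bootstrap, (3.4) gives

$$P(\hat r_1^*=1\,|\mathcal X)=\Phi\{(\sigma_1Z_1-\sigma_2Z_2)/(\sigma_1^2+\sigma_2^2)^{1/2}\}+o_p(1).$$

This estimator is asymptotically uniformly distributed on $[0,1]$, and so is inconsistent.

The proof yields a little more than the theorem states. Inequalities (4.3) and (4.4) below bound the errors for every $n$, $m$ and $p$. Part (iii) uses independence only of the bootstrap estimators, so it also covers dependent datasets that are resampled independently.

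The convention for ties in (2.1) is immaterial. Any rule for breaking ties gives a rank between $\rho^-$ and $\rho$, where $\rho^-$ is defined using strict inequalities in (2.1). The function $\rho^-$ is also monotone and invariant, and it equals $\rho$ almost surely at a vector of independent, nondegenerate normal variables. The bounds below therefore hold for both functions with the same $F_j$, and hence for any rank lying between them.

## 4. Technical arguments.

4.1. *A comparison inequality.* Write $\|\cdot\|$ for the supremum norm. Vectors are multiplied componentwise, so that, for example, $\sigma N=(\sigma_1N_1,\ldots,\sigma_pN_p)$.

LEMMA 4.1. *If $T_1,\ldots,T_p$ are independent, with distribution functions $L_1,\ldots,L_p$, then for all $a,b\in\mathbb R^p$ and all $r$,*

$$(4.1)\qquad \big|P\{\rho(a+\sigma T)\le r\}-F_j(r\,|\,b_1-b_j,\ldots,b_p-b_j)\big|\le\sum_{k=1}^p\Big(\|L_k-\Phi\|+\frac{|a_k-b_k|}{\sigma_k}\Big).$$

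PROOF. By (3.2), the $F_j$ term equals $P\{\rho(b+\sigma N)\le r\}$. Take $N$ independent of $T$, and change $a+\sigma T$ into $b+\sigma N$ one coordinate at a time. At step $k$, condition on the other $p-1$ coordinates, which are independent of $(T_k,N_k)$. By monotonicity, the values of the $k$th coordinate for which $\rho\le r$ form a half-line, the whole line or the empty set. The probabilities that $a_k+\sigma_kT_k$ and $b_k+\sigma_kN_k$ lie in such a set, whether it is open or closed, differ by at most

$$\sup_x\Big|L_k\Big(\frac{x-a_k}{\sigma_k}\Big)-\Phi\Big(\frac{x-b_k}{\sigma_k}\Big)\Big|\le\|L_k-\Phi\|+\frac{|a_k-b_k|}{\sigma_k},$$

since $0\le\Phi'\le1$. Averaging over the other coordinates and adding over $k$ gives (4.1). $\square$

4.2. *Proof of Theorem 3.1.* We begin with Pólya's observation. For an integer $M\ge2$, put $x_i=\Phi^{-1}(i/M)$. Since $\Phi$ increases by $1/M$ on each of the $M$ intervals into which $x_1,\ldots,x_{M-1}$ divide the line, any distribution function $L$ satisfies $\|L-\Phi\|\le M^{-1}+\max_{0<i<M}|L(x_i)-\Phi(x_i)|$. As $M$ is arbitrary, (3.1) implies that

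$$(4.2)\qquad \varepsilon\equiv\sum_k\|G_k-\Phi\|\to0,\qquad \varepsilon^*\equiv\sum_k\|G_k^*-\Phi\|\to0\quad\text{in probability}.$$

Let $\omega=(\omega_{j1},\ldots,\omega_{jp})$ and $\omega'=(\omega_{j1}',\ldots,\omega_{jp}')$, and note that $\omega_{jj}=\omega_{jj}'=0$. Subtracting $\theta_j$ from every estimator and rescaling, we have by invariance

$$\hat r_j=\rho(\omega+\sigma\Delta),\qquad \hat r_j^*=\rho\{\omega'+(m/n)^{1/2}\sigma\Delta+\sigma\Delta^*\}.$$

Lemma 4.1, with $T=\Delta$ and $a=b=\omega$, gives

$$(4.3)\qquad |P(\hat r_j\le r)-F_j(r\,|\,\omega_{j1},\ldots,\omega_{jp})|\le\varepsilon .$$

Now hold the data fixed, and apply the lemma to the resampling distribution, with $T=\Delta^*$, $a=\omega'+(m/n)^{1/2}\sigma\Delta$ and $b=\omega'+\sigma z$:

$$(4.4)\qquad \begin{aligned}&\big|P(\hat r_j^*\le r\,|\mathcal X)-F_j(r\,|\,\omega_{j1}'+\sigma_1z_1-\sigma_jz_j,\ldots,\omega_{jp}'+\sigma_pz_p-\sigma_jz_j)\big|\\ &\qquad\le\varepsilon^*+\sum_k|(m/n)^{1/2}\Delta_k-z_k| .\end{aligned}$$

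For almost every value of the data, (4.4) holds simultaneously for all $z\in\mathbb R^p$. We may therefore substitute any random vector for $z$.

(i) Combine (4.2) and (4.3).

(ii) Here $m=n$ and $\omega'=\omega$. By (4.2), and (4.4) with $z=Z$, it suffices to find independent standard normal variables $Z_k$ such that $\Delta_k-Z_k\to0$ in probability. Let $\eta_1,\ldots,\eta_p$ be standard normal, independent of one another and of the data, and put $W_k=\Delta_k+\eta_k/n$. The distribution function of $W_k$, namely $H_k(x)=E[\Phi\{n(x-\Delta_k)\}]$, is continuous and strictly increasing, and the $W_k$'s are independent. Hence the variables

$$Z_k=\Phi^{-1}\{H_k(W_k)\}$$

are independent and exactly standard normal. By (3.1) and Slutsky's lemma, $H_k\to\Phi$ pointwise. Since $H_k(W_k)=\Phi(Z_k)$, dominated convergence gives, for each $t>0$,

$$P(|W_k-Z_k|\le t)=\int I\{H_k(x-t)\le\Phi(x)\le H_k(x+t)\}\,d\Phi(x)\to1 .$$

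Thus $\Delta_k-Z_k=W_k-Z_k-\eta_k/n\to0$ in probability.

(iii) Take $z=0$ in (4.4). The right-hand side tends to zero in probability, by (4.2) and because $\Delta_k=O_p(1)$ and $m/n\to0$. $\square$
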